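\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Rate of convergence in the renewal theorem]{On the rate of convergence in the renewal theorem for continued fractions with even and with odd partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the second term in the asymptotic formulas of Boca and Vandehey for even and odd continued fractions at the first denominator exceeding $R$. It shows that the optimal exponent in their error terms is $-1$; in the odd case the known exponent was $-1/2$. The digits around the renewal time converge faster, with optimal exponent $\Theta-2$, where $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$.
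\end{abstract}

\maketitle

\section{Introduction}

Write $\omega_n=(a_n,e_n)$ for the digits and $p_n/q_n$ for the convergents in a continued fraction expansion of an irrational $x\in[0,1]$. For $R>1$, the \emph{renewal time} $n_R$ is the least $n$ with $q_n>R$. For regular continued fractions (RCF), Sinai and Ulcigrai \cite{SU} showed that $q_{n_R}/R$ and the digits near $n_R$ have a joint limit law, and Ustinov \cite{Ust} computed it. Cellarosi \cite{Cel} proved that the limit exists for continued fractions with even partial quotients (ECF). Boca and Vandehey \cite{BV} found the limit, with an error term, both for ECF and for continued fractions with odd partial quotients (OCF). This paper is concerned with the true rate of convergence in their theorem.

Fix $x_1,x_2,x_3,x_4\in(0,1]$ and a sign. Let $\LL(R)=\LL^{E/O,\pm}_{x_1,x_2,x_3,x_4}(R)$ be the Lebesgue measure of the set of $x$ whose ECF (respectively OCF) convergents $P/Q$, $P'/Q'$ of indices $n_R-1$, $n_R$ satisfy\footnote{In \cite{BV} the second inequality is not strict. This matters only if $x_2<1$ and $R/x_2\in\N$. With that convention all our results hold once $H(R/x_2)$ in \eqref{Phi} is replaced by its left limit.}
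\[
\frac QR\le x_1,\qquad \frac R{Q'}<x_2,\qquad \frac Q{Q'}\le x_3,\qquad
0\le\pm\frac{Q'x-P'}{-Qx+P}\le x_4 .
\]
Denote its limit by $\LL(\infty)$ and put $\Delta(R)=\LL(R)-\LL(\infty)$. Theorem 1.1 of \cite{BV} gives
\[
\Delta(R)\ll_\eps R^{-1+\eps}\quad\text{(ECF)},\qquad \Delta(R)\ll_\eps R^{-1/2+\eps}\quad\text{(OCF)}.
\]
We know of no later improvement.

We treat the two expansions together. Let $G=(1+\sqrt5)/2$ and $g=1/G$. Take $k=2$ for ECF and $k=1$ for OCF, and set
\[
\kappa=\frac{2}{(k+1)\zeta(2)},\qquad H(X)=\sum_{n\le X}\frac{\varphi(kn)}{kn}-\kappa X,\qquad
f(\lambda)=\frac{x_4}{\lambda(\lambda\pm x_4)},
\]
\[
m(\lambda)=\begin{cases}\max\{1/x_1,\lambda-2\ell+1\}&\text{for OCF, if $2\ell<\lambda<2\ell+g$ with $\ell\in\N$,}\\
1/x_1&\text{otherwise.}\end{cases}
\]
Let $\lambda_0=1/x_3$, except in the case $(O,-)$, where $\lambda_0=\max\{1/x_3,G^2\}$. Consider
\[
\Lambda=\{\lambda\ge\lambda_0: m(\lambda)<x_2\lambda\},\quad
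\Lambda_1=\{\lambda\in\Lambda:m(\lambda)=1/x_1\},\quad \Lambda_0=\Lambda\setminus\Lambda_1,
\]
and $w_i=\int_{\Lambda_i}f$. The limit is then\footnote{This agrees with \cite[Theorem 1.1]{BV}, after interchanging $x$ and $y$ in the integrand of $I_\ell^\pm$ as the proof there requires.}
\begin{equation}\label{lim}
\LL(\infty)=\kappa\int_\Lambda f(\lambda)\log\frac{x_2\lambda}{m(\lambda)}\,d\lambda .
\end{equation}
Put $\Phi=0$ if $x_1=x_2=1$, and otherwise
\begin{equation}\label{Phi}
\Phi(R)=\frac{w_1}{x_1}H(x_1R)+w_0H(R)-(w_0+w_1)\,x_2H(R/x_2).
\end{equation}

The \emph{type} of an irrational $\xi$ is the supremum of those $t$ for which $\liminf_{q\to\infty}q^t\operatorname{dist}(q\xi,\Z)=0$. Rationals are assigned type $1$. Almost all numbers have type $1$, and so do all algebraic numbers by Roth's theorem. Let $\nu\in[1,\infty]$ be the largest of the types of $x_1,x_2,x_1x_2,x_3$, and let
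\[
\Theta=\sup\{\Re\rho:\zeta(\rho)=0\},\qquad \sigma=\max\{\Theta,1-1/\nu\}.
\]
Constants, including $c>0$, may depend on the $x_i$ and on $\eps$ unless we say otherwise. Our main result is the following expansion.

\begin{thm}\label{T1}
For ECF and OCF, both signs, and all $x_1,\dots,x_4\in(0,1]$,
\[
\LL(R)=\LL(\infty)+\frac{\Phi(R)}R+\EE(R),
\]
where
\[
\EE(R)=o(R^{-1})\qquad\text{and}\qquad\EE(R)\ll R^{\sigma-2+\eps}.
\]
If $\nu<\infty$, then also $\EE(R)\ll R^{-1}\exp(-c\sqrt{\log R})$. The bound $\EE(R)\ll R^{-1}$ is uniform in the $x_i$, provided in the case $(E,-)$ that $x_4\min\{x_3,x_1x_2\}$ stays away from $1$.
\end{thm}

When $x_1x_2<1$ the second term dominates $\EE(R)$ in mean square and in its extreme values.

\begin{thm}\label{T2}
\begin{enumerate}
\item[(i)] In all cases, $\Delta(R)\ll R^{-1}(\log R)^{2/3}(\log\log R)^{1/3}$.
\item[(ii)] If $x_1x_2<1$, then $\Delta(R)=\Omega_\pm\big(R^{-1}\sqrt{\log\log R}\big)$, and the mean $T^{-1}\int_1^TR^2\Delta(R)^2\,dR$ tends to a finite positive limit.
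\item[(iii)] Let $\Psi\ge1$ be nondecreasing, with $\Psi(R^2)\ll\Psi(R)$. The estimate
\begin{equation}\label{tot}
\sum_{n\le X}\varphi(n)=\frac3{\pi^2}X^2+O\big(X\Psi(X)\big)
\end{equation}
implies $\Delta(R)\ll\Psi(R)/R$. Conversely, \eqref{tot} follows from this bound for a single choice of parameters with $x_1x_2<1$ (and $x_1\le g$ for OCF).
\end{enumerate}
\end{thm}

So the exponent $-1$ is optimal, and the bound $O(R^{-1})$ is false whenever $x_1x_2<1$. We do not close the logarithmic gap between (i) and (ii). By (iii), doing so amounts to finding the maximal order of the error in \eqref{tot}.

When $x_1=x_2=1$ the second term vanishes, and the exponent $\sigma-2$ is exact.

\begin{thm}\label{T3}
Let $x_1=x_2=1$ and $x_3\in(0,1]$, with $x_3\le g^2$ in the case $(O,-)$. For all but countably many $x_4$,
\[
\limsup_{R\to\infty}\frac{\log|\Delta(R)|}{\log R}=\max\Big\{\Theta,1-\frac1\nu\Big\}-2 .
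\]
\end{thm}

The case $x_1=x_2=1$ contains the analogue of the Gauss--Kuz'min statistics.

\begin{thm}\label{T4}
For ECF and OCF, the probability that $\omega_{n_R-K},\dots,\omega_{n_R+K}$ is a given string differs from its limit by $O(R^{\Theta-2+\eps})$. If $\theta<\Theta$, then for every sufficiently large $a$ of the appropriate parity, the probability that $a_{n_R}=a$ does not converge at the rate $O(R^{\theta-2})$. In particular, the rate $O(R^{-3/2+\eps})$ holds for all strings if and only if the Riemann hypothesis is true.
\end{thm}

The bound $\Theta\le7/8$ of the preprint \cite{OAI} gives $\EE(R)\ll R^{-9/8+\eps}$ for almost all, and for all algebraic, parameters. A proof of $\Theta=1/2$ has been announced by Alp\"oge (see \cite[\S6.2]{Guo}); this value gives $R^{-3/2+\eps}$. Neither statement is used in our proofs.

We start from the description of successive convergents in \cite{KL,BV}. The main observation is that $\LL(R)$ is exactly a signed sum of three weighted sums over Farey fractions. The infinitely many regions which are estimated separately in the OCF case of \cite{BV} are brought together by unimodular substitutions. The link between Farey sums and the zeros of $\zeta$ goes back to Franel, Landau and Mikol\'as \cite{Mik}. Kaczorowski and Wiertelak \cite{KW} split the error in \eqref{tot} into an arithmetic part and a part governed by the zeros, as Theorem \ref{T1} does for $\Delta$. Combinations of dilates of that error occur in the work of B\'ar\'any, Martin, Naslund and Robins \cite{BMNR} on primitive points in rational polygons.

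\section{Successive ECF and OCF convergents at the renewal time}

We recall some facts from \cite[Sections 2 and 3]{BV}. In the expansion
\[
x=\cfrac1{a_1+\cfrac{e_1}{a_2+\cfrac{e_2}{\ddots}}},\qquad e_n=\pm1,
\]
the positive integers $a_n$ are even (ECF), or odd with $a_n+e_n\ge2$ (OCF). One has $q_{-1}=0$, $q_0=1$, and
\begin{equation}\label{rec}
\frac{q_n}{q_{n-1}}-a_n=e_{n-1}\frac{q_{n-2}}{q_{n-1}}\in I_0:=
\begin{cases}(-1,1)&\text{(ECF)},\\(-g^2,G)&\text{(OCF)}.\end{cases}
\end{equation}
The ECF denominators increase. The OCF denominators need not, but they satisfy $q_{n+2}>q_n$ and $q_{n+3}>q_n$ \cite[Lemma 3.7]{BV}. For $M=\left(\begin{smallmatrix}P&P'\\Q&Q'\end{smallmatrix}\right)$ put $E_M(x)=(Q'x-P')/(-Qx+P)$. If the columns of $M$ are the convergents of indices $n-1$ and $n$, then $E_M(x)$ is $e_n$ times the number with digits $\omega_{n+1},\omega_{n+2},\dots$

\begin{prop}[{\cite{KL}, \cite[Propositions 3.2 and 3.4]{BV}}]\label{char}
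Let $1\le Q<Q'$. Then $P/Q$, $P'/Q'$ are successive convergents of $x$ if and only if $\det M=\pm1$, $0\le P\le Q$, $1\le P'\le Q'$, $|E_M(x)|<1$, and
\begin{enumerate}
\item[(E)] for ECF, $M\equiv\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\pmod 2$;
\item[(O)] for OCF, $M\equiv\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)\pmod 2$, and $E_M(x)>0$ if $Q'/Q<G^2$.
\end{enumerate}
\end{prop}

\begin{lem}
For $R>1$, with $u,v$ running over positive integers,
\begin{equation}\label{sum}
\LL(R)=\sum_{\substack{(u,v)=1,\ u+v\equiv1\ (\mathrm{mod}\ k)\\ v/u\in\Lambda,\ \ u\,m(v/u)\le R<x_2v}}\frac1{u^2}f\Big(\frac vu\Big).
\end{equation}
\end{lem}

\begin{proof}
Given coprime $u<v$, exactly two matrices with bottom row $(u,v)$ and determinant $\pm1$ satisfy $0\le P\le u$ and $1\le P'\le v$. Their top rows add up to $(u,v)$, so they reduce to the two elements of $\operatorname{SL}_2(\Z/2\Z)$ with that bottom row. Exactly one of them satisfies the congruence in (O). Exactly one satisfies (E) if $u+v$ is odd, and none does otherwise. The interval where $0\le\pm E_M(x)\le x_4$ has length $x_4/(v(v\pm x_4u))=u^{-2}f(v/u)$.

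It remains to decide when a pair $(q_{n-1},q_n)=(u,v)$ with $u\le R<v$ has $n=n_R$. For ECF this is automatic. For OCF we have $q_j<u$ for $j\le n-3$, so the condition is $q_{n-2}\le R$. By \eqref{rec}, $q_{n-2}=|v-a_nu|$. This exceeds $u$ exactly when $2\ell<v/u<2\ell+g$ for some $\ell\in\N$, and then $a_n=2\ell-1$. Together with $u\le x_1R$, the condition thus reads $u\,m(v/u)\le R$.
\end{proof}

\section{Weighted sums over Farey fractions}

Call a compactly supported function $F$ on $\R$ \emph{admissible} if there is a finite set of \emph{break points} such that, on each complementary interval, $F$ extends to a $C^2$ function on the closure. Let $V(F)$ be its total variation, and let $\|F\|$ be the supremum of $|F|$, $|F'|$ and $|F''|$ where these are defined. In this section $\nu$ is an upper bound for the types of the break points, and $\sigma=\max\{\Theta,1-1/\nu\}$. Recall that the type is invariant under the action of $\operatorname{GL}_2(\Q)$.

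Put $\psi(t)=\{t\}-1/2$. Let $\mu_k(d)=\mu(d)$ if $(d,k)=1$ and $\mu_k(d)=0$ otherwise. Then $\sum\mu_k(d)d^{-s}=1/L(s)$, where $L(s)=\zeta(s)\prod_{p\mid k}(1-p^{-s})$. Define
\[
S_F(X)=\sum_{n\le X}\frac1{n^2}\sum_{\substack{a\equiv n+1\ (\mathrm{mod}\ k)\\(a,n)=1}}F\Big(\frac an\Big),\qquad
b_F(n)=\sum_{a\equiv n+1\ (\mathrm{mod}\ k)}F\Big(\frac an\Big)-\frac nk\int F,
\]
and $c_F=\mu_k*b_F$. M\"obius inversion gives
\begin{equation}\label{mob}
S_F(X)=\Big(\int F\Big)\sum_{n\le X}\frac{\varphi(kn)}{kn^2}+\sum_{n\le X}\frac{c_F(n)}{n^2}.
\end{equation}

\begin{lem}\label{Lb}
Let $F$ be admissible. Then $|b_F(n)|\le V(F)$ and
\begin{equation}\label{saw}
b_F(n)=\sum_{\xi}h_\xi\Big(\frac{n(\xi-1)}k\Big)+O\Big(\frac{\|F\|}n\Big),
\end{equation}
where $\xi$ runs over the break points and $h_\xi$ is $1$-periodic, with supremum and variation $O(\|F\|)$. These constants depend only on the number of break points and the length of the support. Moreover, there is $\bar b\ll\|F\|$ such that, over intervals $I\subset[1,\infty)$,
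\begin{equation}\label{short}
\sum_{n\in I}\big(b_F(n)-\bar b\big)\ll\|F\|\,(1+|I|)^{1-1/\nu+\eps},
\end{equation}
with a constant depending on $\eps$ and the break points. The sum is also $o(|I|)$ as $|I|\to\infty$.
\end{lem}

\begin{proof}
The first bound is the usual estimate for a Riemann sum. Euler summation between consecutive break points gives the boundary terms in \eqref{saw}, together with $\int\psi((nt-n-1)/k)F'(t)\,dt$. The integral is $O(\|F\|/n)$ by partial integration.

A rational $\xi$ contributes a periodic sequence. For irrational $\xi$, any $N$ consecutive multiples of $(\xi-1)/k$ have discrepancy $o(1)$ and $O(N^{-1/\nu+\eps})$ modulo $1$ \cite[Ch.~2, Theorem 3.2]{KN}. This is uniform in the starting point, which only rotates the set. Koksma's inequality gives the last two assertions, since the error in \eqref{saw} contributes $O(\|F\|\log(2+|I|))$.
\end{proof}

\begin{lem}\label{Lc}
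For $X\ge1$ the sum $\sum_{n\le X}c_F(n)$ is
\begin{enumerate}
\item[(i)] $O(V(F)X)$, with an absolute constant;
\item[(ii)] $o(X)$, and $O(X\exp(-c\sqrt{\log X}))$ if $\nu<\infty$;
\item[(iii)] $O(X^{\sigma+\eps})$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum equals $\sum_{n\le X}b_F(n)\MM(X/n)$, where
\[
\MM(y)=\sum_{d\le y}\mu_k(d)\ll y\exp(-c\sqrt{\log y}).
\]
This gives (i), as in Niederreiter's bound for the discrepancy of Farey fractions \cite{Nie}.

Since $\mu_k*1$ is the indicator function of the powers of $k$, we may replace $b_F$ by $b=b_F-\bar b$ at a cost $O(\log 2X)$. For $1\le D\le X$ the sum then becomes
\[
\sum_{d\le D}\mu_k(d)\sum_{n\le X/d}b(n)+\sum_{n\le X/D}b(n)\big(\MM(X/n)-\MM(D)\big).
\]
The second part is $O(X\exp(-c\sqrt{\log D}))$. By Lemma \ref{Lb} the first part is $o(X)$ for fixed $D$, and it is $O(X^{1-c})$ for $D=\sqrt X$ if $\nu<\infty$. This proves (ii).

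For (iii) we may assume $\sigma<1$ and $X\ge2$. Take $\sigma<\tau<1$ and let $B(s)=\sum_{n\le X}b(n)n^{-s}$. Littlewood's argument \cite[\S14.2]{Tit} gives $1/L(s)\ll(1+|s|)^\eps$ for $\Re s\ge\tau$. Apply Perron's formula to $B/L$, truncated at height $X$, and move the contour to $\Re s=\tau$. On the horizontal segments $B(s)X^s\ll X\log X$, so
\begin{equation}\label{perron}
\sum_{n\le X}(\mu_k*b)(n)\ll X^\eps+X^{\tau+\eps}\int_{-X}^X\frac{|B(\tau+it)|}{1+|t|}\,dt .
\end{equation}
For $1\le T\le X$, Gallagher's inequality \cite[Theorem 1]{Gal} states that
\[
\int_{-T}^T|B(\tau+it)|^2dt\ll T^2\int_0^\infty\bigg|\sum_{y<n\le ye^{1/T},\ n\le X}\frac{b(n)}{n^\tau}\bigg|^2\frac{dy}y .
\]
For $y<T$ the inner sum has $O(1)$ terms, so this range contributes $\ll T\sum n^{-2\tau}\ll T$. For $T\le y\le X$, \eqref{short} and partial summation bound the inner sum by $O(y^{-\tau}(y/T)^\tau)=O(T^{-\tau})$. This range contributes $\ll T^{2-2\tau}\log X\le T\log X$. By Cauchy's inequality on dyadic intervals, the integral in \eqref{perron} is $O((\log X)^{3/2})$. Now take $\tau$ close to $\sigma$.
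\end{proof}

\begin{prop}\label{farey}
For admissible $F$ there is a constant $\gamma_F$ such that, for $X\ge1$,
\[
S_F(X)=\Big(\kappa\log X+\frac{H(X)}X\Big)\int F+\gamma_F+\frac{r_F(X)}{X^2}.
\]
Here $r_F$ obeys all the bounds of Lemma \ref{Lc}, with $V(F)+|\int F|$ in place of $V(F)$.
\end{prop}

\begin{proof}
The second sum in \eqref{mob} is handled by Lemma \ref{Lc} and partial summation. For the first, we have
\[
\int_0^XH(t)\,dt=\frac1{2\pi i}\int_{(1/2)}\frac{\zeta(s)}{kL(s+1)}\,\frac{X^{s+1}}{s(s+1)}\,ds,
\]
and the integrand is regular at $s=0$. Moving the contour into the classical zero-free region gives the first of the bounds
\begin{equation}\label{intH}
\int_0^XH\ll X\exp(-c\sqrt{\log X}),\qquad \int_0^XH\ll X^{\Theta+\eps}.
\end{equation}
For the second, move it to $\Re s=\tau-1$ with $\Theta<\tau<1$. There $\zeta(s)\ll|s|^{3/2-\tau}$, so the integral converges absolutely. Finally, for some constant $\gamma$,
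\[
\sum_{n\le X}\frac{\varphi(kn)}{kn^2}=\kappa\log X+\gamma+\frac{H(X)}X-\int_X^\infty\frac{H(t)}{t^2}\,dt ,
\]
and we integrate by parts using \eqref{intH}.
\end{proof}

\section{Estimating the joint distribution for ECF and OCF}

\subsection{The second term}\label{second}
We prove Theorem \ref{T1}. When all $x_i=1$ we have $\LL^{E,-}=1-\LL^{E,+}$, and \eqref{lim} takes the values $2/3$ and $1/3$ respectively. We may therefore leave out the case $(E,-)$ with all $x_i=1$. In every other case $f,f',f''\ll\lambda^{-2}$ on $\Lambda$.

Define the following functions, each zero outside the indicated range:
\begin{equation}\label{Fi}
\begin{aligned}
F_1(t)&=\sum_{j\ge0}(f\one_{\Lambda_1})(t+2j),&&0\le t<2,\\
F_0(t)&=t^{-2}\sum_{\ell\ge1}(f\one_{\Lambda_0})(2\ell-1+1/t),&&g<t<1,\\
F_2(t)&=t^{-2}(f\one_\Lambda)(1/t),&&0<t<1 .
\end{aligned}
\end{equation}
Their integrals are $w_1$, $w_0$ and $w_0+w_1$.

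For $v/u\in\Lambda$, the indicator of $u\,m(v/u)\le R<x_2v$ is the indicator of $u\,m(v/u)\le R$ minus that of $v\le R/x_2$. Split \eqref{sum} accordingly. In the first sum substitute
\[
(n,a)=(u,v-2ju)\ \text{ on }\Lambda_1,\qquad (n,a)=(v-(2\ell-1)u,u)\ \text{ on }\Lambda_0,
\]
and in the second substitute $(n,a)=(v,u)$. These maps preserve coprimality. They also preserve the congruence, as $\Lambda_0$ is empty when $k=2$. We obtain the identity
\begin{equation}\label{three}
\LL(R)=S_{F_1}(x_1R)+S_{F_0}(R)-S_{F_2}(R/x_2).
\end{equation}

The endpoints of the components of $\Lambda$, $\Lambda_0$, $\Lambda_1$ are among the numbers
\[
\frac1{x_3},\qquad\frac1{x_1x_2},\qquad 2\ell+g,\qquad2\ell-1+\frac1{x_1},\qquad\frac{2\ell-1}{1-x_2},
\]
the last occurring only for $\ell<1/x_2$. They occupy finitely many classes modulo $2$, and $\Lambda$ itself has $O(1/x_2)$ components. Also $t^{-2}f(1/t)=x_4/(1\pm x_4t)$. Hence the $F_i$ are admissible, with break points of type at most $\nu$.

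Insert Proposition \ref{farey} into \eqref{three}. The terms in $\log R$ cancel, and the terms in $H$ add up to $\Phi(R)/R$. This gives the expansion, with some constant term. To identify it, write $\LL(R)=\sum_d\mu_k(d)d^{-2}\LL^*(R/d)$, where $\LL^*$ is the sum \eqref{sum} without the coprimality condition. The terms of $\LL^*(R)$ with $v>AR$ contribute $O(1/A)$, and the others form a Riemann sum. So $\LL^*$ is bounded and tends to $k^{-1}\int_\Lambda f(\lambda)\log(x_2\lambda/m(\lambda))\,d\lambda$. Since $kL(2)=1/\kappa$, we get \eqref{lim}.

Under the hypothesis of the uniform statement, $f,f'\ll\lambda^{-2}$ uniformly on $\Lambda\subset(1/x_1,\infty)$. Each unit interval contains $O(1)$ endpoints. Therefore
\[
w_0+w_1\ll x_1,\qquad V(F_1)\ll x_1,\qquad V(F_0)\ll1,\qquad V(F_2)\ll1/x_2 ,
\]
and Proposition \ref{farey} gives $\EE(R)\ll1/R$ if $x_1R\ge1$. If $x_1R<1$, then $\LL(R)=0$, while $\LL(\infty)$ and $\Phi(R)/R$ are $O(x_1)=O(1/R)$. \qed

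\subsection{Upper bounds}
We prove parts (i) and (iii) of Theorem \ref{T2}. Write $H_k$ to show the dependence on $k$. Comparing Dirichlet series gives
\[
H_2(X)=\sum_{j\ge0}2^{-j-1}H_1(X/2^j),\qquad H_1(X)=2H_2(X)-H_2(X/2).
\]
The error in \eqref{tot} equals $XH_1(X)-\int_0^XH_1$. By \eqref{intH}, the estimate \eqref{tot} is thus equivalent to $H\ll\Psi$, for either value of $k$. By Theorem \ref{T1} it implies $\Delta(R)\ll\Psi(R)/R$. Liu \cite{Liu}, refining work of Walfisz, proved \eqref{tot} with $\Psi(X)=(\log X)^{2/3}(\log\log X)^{1/3}$. This gives (i).

In the converse statement $\Lambda_0$ is empty and $w_1>0$. With $y=x_1x_2<1$, the assumed bound and Theorem \ref{T1} give $H(X)-yH(X/y)\ll\Psi(X)$. Iterating, and using $H(X)\ll\log 2X$, we find for $X\ge1/y$ that
\[
H(X)\ll\sum_{j\ge0}y^j\Psi(X^{j+1})\ll\Psi(X)\sum_{j\ge0}y^j(j+1)^{O(1)}\ll\Psi(X).
\]
This proves (iii). \qed

\subsection{Oscillations}
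Put $\e(t)=e^{2\pi it}$, $\|h\|_T^2=T^{-1}\int_0^T|h|^2$, and
\[
H^D(x)=\frac1k\sum_{d\le D}\frac{\mu_k(d)}d\sum_{0<|l|\le D}\frac{\e(lx/d)}{2\pi il}.
\]
Approximations of the following kind go back to Chowla \cite{Cho}.

\begin{lem}\label{L2}
For $2\le D\le\sqrt T$ one has $\|H-H^D\|_T\ll D^{-1/3}+\exp(-c\sqrt{\log T})$.
\end{lem}

\begin{proof}
Since $\sum\mu_k(d)/d=0$, we have $kH(x)=-\sum_d\mu_k(d)\psi(x/d)/d$. Let $A=\exp(c_1\sqrt{\log T})$ with $c_1$ small. For $x\le T$, the variation of $\psi(x/d)$ over $d>T/A$ is $O(A)$. By the prime number theorem these $d$ contribute $O(\exp(-c\sqrt{\log T}))$.

Split $D<d\le T/A$ into dyadic blocks $d\asymp N$. On a block, truncating the Fourier series of $\psi$ at $|l|\le N$ costs $O(N^{-1/2})$ in norm. For fixed $l$ the frequencies $l/d$ are $\gg|l|/N^2$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV} then gives
\[
\Big\|\sum_{d\asymp N}\frac{\mu_k(d)}d\,\e(lx/d)\Big\|_T^2\ll\frac1N+\frac N{|l|T}.
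\]
So the block has norm $\ll N^{-1/2}\log 2N+(N/T)^{1/2}$, and all blocks together contribute $O(D^{-1/3}+A^{-1/2})$. Truncating $\psi$ for $d\le D$ costs $O(D^{-1/2}\log D)$.
\end{proof}

We now prove Theorem \ref{T2}(ii). By Theorem \ref{T1} we may replace $R\Delta(R)$ by $\Phi(R)$. Since $w_1>0$ and $x_1<1/x_2$, rescaling $R$ puts it in the form
\[
\Phi(R)=\sum_\beta\gamma_\beta H(\beta R),\qquad\gamma_1>0,
\]
where $\beta$ runs over at most three distinct numbers $\ge1$. Let $r$ be the product of the primes $p\nmid k$ which divide the numerator of some rational $\beta$.

By Lemma \ref{L2}, $H$ and $\Phi$ are $B^2$ almost periodic. The spectrum of $H$ is rational, and its Fourier coefficient at a reduced fraction $l/d\ne0$ is $(2\pi ikld)^{-1}\sum_j\mu_k(dj)j^{-2}$. This is nonzero exactly when $\mu_k(d)\ne0$. For rational $\beta>1$, the denominator of $1/(r\beta)$ is either not squarefree or not prime to $k$. Hence only $\beta=1$ contributes to the coefficient of $\Phi$ at $1/r$, which is therefore nonzero. Parseval's identity gives the assertion on the mean square.

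For the $\Omega_\pm$ result we adapt Montgomery's construction \cite{Mon}, using quadratic nonresidues of an auxiliary prime as in \cite{BMNR}. The theorem of \cite{BMNR} requires positive coefficients and rational dilations, so it does not apply here.

Fix a prime $p_0\equiv3\pmod4$ not dividing $r$. Let $\eta$ be the odd character modulo $q=krp_0$ induced by the Legendre symbol modulo $p_0$. For $z\to\infty$ put
\[
N_0=\prod_{p\le z,\ \eta(p)=-1}p,\qquad J=N_0^2,\qquad D=N_0^9,\qquad T=\exp(z^3).
\]
For each $\beta$ there is at most one reduced fraction $a/b$ with $b\le D^2$ and $|\beta-a/b|\le D^{-5}$. For rational $\beta$ it is $\beta$ itself. Whenever this fraction exists and $(b,N_0)>1$, delete from $N_0$ the largest prime factor of $(b,N_0)$. Call the resulting integer $N$. By Mertens' theorem for progressions,
\[
\Sigma:=\prod_{p\mid N}(1+1/p)\asymp\sqrt{\log z}\asymp\sqrt{\log\log T}.
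\]

Fix a smooth $W\ge0$ supported in $[1,2]$ with integral $1$, and write $\langle h\rangle=\int h(Ty)W(y)\,dy$. The Fej\'er kernel
\[
K_\theta(R)=\sum_{|n|<J}\Big(1-\frac{|n|}J\Big)\e\Big(n\theta-\frac{nR}{rN}\Big)
\]
satisfies $0\le K_\theta\le J$ and $\langle K_\theta\rangle=1+o(1)$. So it suffices to show that $\langle\Phi K_\theta\rangle$ takes values of both signs and of size $\gg\Sigma$.

By Lemma \ref{L2} we may replace $H$ by $H^D$, with an error $o(1)$. The product $H^D(\beta R)K_\theta(R)$ has the frequencies $\beta l/d-n/(rN)$. Those exceeding $D^{-6}$ in absolute value contribute $D^{O(1)}/T=o(1)$. All others satisfy $nd/(lrN)=a/b$, so $\beta$ can be ignored if $a/b$ does not exist. Write $arN/b=a'/b'$ in lowest terms, and put
\[
l_d=\frac{db'}{(d,a')},\qquad n_d=\frac{a'}{(d,a')},\qquad\delta_d=\Big(\beta-\frac ab\Big)\frac{l_d}d .
\]
The relevant pairs $(l,n)$ are the multiples of $(l_d,n_d)$. Thus $\langle H(\beta R)K_\theta\rangle=I_\beta(\theta)+o(1)$, where
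\[
I_\beta(\theta)=\frac1{\pi k}\sum_{d\le D}\frac{\mu_k(d)}{d\,l_d}\sum_{1\le j\le D/l_d}\frac1j\Big(1-\frac{jn_d}J\Big)_+\big\langle\sin2\pi j(n_d\theta+\delta_dR)\big\rangle .
\]

Suppose $\beta$ is irrational. The partial sums of $\sum\sin(jt)/j$ are uniformly bounded, so the inner sum is $O(1)$. Hence
\[
I_\beta(\theta)\ll\frac1{b'}\prod_{p\mid a'}\Big(1+\frac1p\Big)\ll\frac{\Sigma\log\log3b}{b'} .
\]
The largest prime factor of a squarefree $h>1$ is $\gg\log h$. Our choice of $N$ therefore gives $(b,N)\ll b/\log2b$, so $b'=b/(b,rN)\gg\log 2b$. As $b\to\infty$ with $z$, we get $I_\beta(\theta)=o(\Sigma)$, uniformly in $\theta$.

Suppose $\beta$ is rational. Then $\delta_d=0$ and $I_\beta$ is odd in $\theta$. As $\eta$ is odd, there are fixed real numbers $t_h$ with $\eta(n)=\sum_{h\bmod q}t_h\sin(2\pi hn/q)$. Forming $\sum_ht_hI_\beta(h/q)$ replaces the sine by $\eta(j)\eta(n_d)$. If $\beta>1$, take a prime $p\mid a$. Either $p\mid r$ and $p^2\mid a'$, or $p=k=2$ and $2\mid a'$. In both cases $\eta(n_d)=0$ whenever $\mu_k(d)\ne0$, so the result is zero. If $\beta=1$, then $a'=rN$, $b'=1$, and the weighted sum of $\eta(j)/j$ is $L(1,\eta)+O(l_d/D+n_d/J)$. Therefore
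\[
\sum_ht_hI_1(h/q)=\frac{L(1,\eta)}{\pi k}\prod_{p\mid rN}\Big(\eta(p)-\frac1p\Big)\prod_{p\nmid krN}\Big(1-\frac1{p^2}\Big)+o(1),
\]
which has absolute value $\gg\Sigma$.

It follows that $|\sum_{\beta\in\Q}\gamma_\beta I_\beta(\theta)|\gg\Sigma$ for some $\theta=h/q$. Using $\theta$ and $-\theta$ gives both signs. \qed

\begin{xrem}
By \cite[Section 5]{BV}, Ustinov's RCF distribution is twice the sum \eqref{sum} with the sign $+$, $k=1$ and $m\equiv1/x_1$. So Theorems \ref{T1} and \ref{T2} hold for it as well, with $\Lambda_0=\emptyset$ and $f$ doubled. The distributions for Nakada's $\alpha$-expansions, $1/2\le\alpha\le1$, are expressed there as finite linear combinations of such sums with either sign. They inherit the expansion of Theorem \ref{T1}.
\end{xrem}

\section{The exact exponent and the distribution of digits}

From now on $x_1=x_2=1$. The function $F=F_0+F_1-F_2$ has integral zero, so \eqref{mob} and \eqref{three} give
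\begin{equation}\label{one}
\LL(R)=\sum_{n\le R}\frac{c_F(n)}{n^2}.
\end{equation}
The formulas \eqref{Fi} are linear in the weight $f\one_\Lambda$, and we shall apply them to other weights too.

Put $B_F(s)=\sum b_F(n)n^{-s}$, a series of the kind studied by Hecke \cite{Hec}. By \eqref{short} it continues to $\Re s>1-1/\nu$, with at most a pole at $1$. Away from the pole it is $O(\|F\|)$ for fixed break points, locally uniformly in $s$. Suppose that
\begin{equation}\label{hyp}
\Delta(R)\ll R^{\theta-2}\quad\text{for some }0<\theta<1 .
\end{equation}
By \eqref{one} and partial summation, $B_F(s)/L(s)=\sum c_F(n)n^{-s}$ then converges for $\Re s>\theta$ and has polynomial growth there. In particular,
\begin{equation}\label{van}
B_F(\rho)=0\quad\text{for every zero $\rho$ of $\zeta$ with }\Re\rho>\theta .
\end{equation}

\begin{lem}\label{Lz}
Let $\rho$ be a nontrivial zero of $\zeta$. Let $h$ be admissible, with break points in $\Q(\sqrt5)$ and $\sum_{j\in\Z}h(t+2j)=1$ for all $t$. If $F$ is formed from the weight $2h(\lambda-a)/(\lambda^2-1)$, then $B_F(\rho)\ne0$ for all large even $a$.
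\end{lem}

\begin{proof}
With $\lambda=a+t$, put
\[
Y_s(t)=\frac{2h(t)}{\lambda^2-1}\big(m(\lambda)^{2-s}-\lambda^{2-s}\big).
\]
Undoing the substitutions that led to \eqref{three}, we find for $\Re s>2$ that
\[
B_F(s)=\sum_{u\ge1}\frac1{u^s}\sum_{v\equiv u+1\ (\mathrm{mod}\ k)}Y_s\Big(\frac vu-a\Big)=\frac{\zeta(s-1)}k\int Y_s+B_{Y_s}(s).
\]
The break points of $Y_s$ lie in $\Q(\sqrt5)$ and do not depend on $a$ or $s$. By Lemma \ref{Lb} the identity between the outer terms continues to $\Re s>0$. As $a\to\infty$ we have $\|a^\rho Y_\rho+2h\|\to0$. The hypothesis on $h$ gives $\int h=2$ and $b_h=0$. Hence $a^\rho B_F(\rho)\to-4\zeta(\rho-1)/k$, which is nonzero because $-1<\Re(\rho-1)<0$.
\end{proof}

\begin{lem}\label{Ld}
In the setting of Theorem \ref{T3}, \eqref{hyp} implies $\theta\ge1-1/\nu$.
\end{lem}

\begin{proof}
We may assume $\nu>1$, so that $\lambda_0>1$ is irrational of type $\nu$. Let $1<\nu'<\nu$. Take a fraction $p/q$ with $q$ large and $\delta=|q\lambda_0-p|\le q^{-\nu'}$, and put $X=1/(3\delta)$. Form $\widetilde F$ like $F$, but with $\Lambda$ replaced by $[p/q,\infty)$ if $p/q>\lambda_0$ and by $(p/q,\infty)$ otherwise.

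No fraction $v/u$ with $u\le2X$ lies strictly between $\lambda_0$ and $p/q$. Since $b_F(n)$ involves only pairs $(u,v)$ with $u\le n$, we have $b_F(n)=b_{\widetilde F}(n)$ for $n\le2X$. Choose a smooth $U$ with $U(y)=0$ for $y\le1$, $U(y)=y^{-2}$ for $y\ge2$, and $\int U=0$. By \eqref{one}, $B_F(2)=L(2)\LL(\infty)$, and likewise for $\widetilde F$. So \eqref{lim} gives
\begin{equation}\label{gap}
\frac\delta q\ll|B_F(2)-B_{\widetilde F}(2)|=X^{-2}\Big|\sum_n\big(b_F(n)-b_{\widetilde F}(n)\big)U(n/X)\Big| .
\end{equation}

The Mellin transform of $U$ is holomorphic for $\Re s<2$, decays rapidly, and vanishes at $s=1$. Mellin inversion and a shift to $\Re s=\theta+\eps$ give $\sum b_F(n)U(n/X)\ll X^{\theta+\eps}$.

For $b_{\widetilde F}$ we use \eqref{saw}. The break points that depend on $p/q$ give bounded sequences of period $O(q)$. Poisson summation in each residue class shows that they contribute $O_A(q(q/X)^A)$ for every $A$, which is $O(1)$ for large $A$. The other break points are fixed elements of $\Q(\sqrt5)$. Since $\sum U(n/X)=O(1)$, they contribute $O(X^\eps)$ by partial summation, as in Lemma \ref{Lb}. The error in \eqref{saw} contributes $O(1)$.

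Thus \eqref{gap} yields $\delta/q\ll\delta^{2-\theta-\eps}$, whence $q^{-1}\ll q^{-\nu'(1-\theta-\eps)}$. Let $q\to\infty$, and then $\eps\to0$ and $\nu'\to\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound is in Theorem \ref{T1}. Fix a zero $\rho$ with $\Re\rho>1-1/\nu$. For $p\in C^2[0,x_3]$, form $F$ from the weight $\lambda^{-2}p(1/\lambda)$ on $\Lambda$. Then $p\mapsto B_F(\rho)$ is a continuous linear functional. It is nonzero by Lemma \ref{Lz}, applied to a smooth $h$. Since polynomials are dense, it is nonzero on some monomial.

The weight $f$ corresponds to $p(t)=\sum_{j\ge0}x_4^{j+1}(\mp t)^j$. So $B_F(\rho)$ is a nonzero analytic function of $x_4$ in $|x_4|<1$. As there are countably many $\rho$, all these functions are nonzero outside a countable set of $x_4$.

Take such an $x_4$ and suppose that \eqref{hyp} holds. Lemma \ref{Ld} gives $\theta\ge1-1/\nu$, and then \eqref{van} gives $\theta\ge\Theta$.
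\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $I_0$ has length $2$, \eqref{rec} recovers $a_n$, $e_{n-1}$ and $q_{n-1}/q_{n-2}$ from $q_n/q_{n-1}$. Hence prescribing $\omega_{n-K},\dots,\omega_{n-1},a_n$ amounts to confining $q_n/q_{n-1}$ to an interval with endpoints in $\Q(\sqrt5)$. A rational endpoint corresponds to a single pair $(Q,Q')$, which does not occur for large $R$. Prescribing $e_n,\omega_{n+1},\dots,\omega_{n+K}$ confines $E_M(x)$ to a subinterval of $[-1,0]$ or $[0,1]$. For large $R$ the probability is thus a signed sum of at most four values $\LL_{1,1,x_3,x_4}(R)$ with $\nu=1$, and Theorem \ref{T1} applies.

Now let $a$ be large and even. Adding the two signs with $x_4=1$ produces the weight $2/(\lambda^2-1)$. By \eqref{rec}, the probability that $a_{n_R}=a$ for ECF, or $a_{n_R}=a+1$ for OCF, is the sum \eqref{one} with $F$ as in Lemma \ref{Lz}. Here $h=\one_{[-1,1)}$ and $h=\one_{[g,2+g)}$ respectively. Given $\theta<\Theta$, which we may take positive, choose a zero with $\Re\rho>\theta$. For large $a$, Lemma \ref{Lz} contradicts \eqref{van}, so the rate $O(R^{\theta-2})$ fails.
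\end{proof}

\end{document}
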